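# Short proofs of the recollement and classification theorems for the homotopy category of pro-$p$ Iwahori–Hecke modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal H$ be the pro-$p$ Iwahori–Hecke algebra, in characteristic $p$, of a split reductive group over a local field. Dupré showed that parabolic induction produces recollements of the Gorenstein homotopy category $\mathrm{Ho}(\mathcal H)$. For products of general linear groups, and in some other cases, he also decided which simple supersingular modules become isomorphic in $\mathrm{Ho}(\mathcal H)$. We give short proofs of his three main theorems. The isomorphism problem is reduced to lifting eigenvectors along a surjection, and no Hom space of $\mathrm{Ho}(\mathcal H)$ has to be computed for it.

## 1. Introduction

### 1.1. Background and motivation

Let $G$ be a split connected reductive group over a non-archimedean local field with residue field $\mathbb F_q$ of characteristic $p$. Let $\mathcal H$ be its pro-$p$ Iwahori–Hecke algebra over a field $k$ of characteristic $p$. Ollivier and Schneider [OS] proved that $\mathcal H$ is Gorenstein. Hovey's theory [Hov2] therefore provides a triangulated category $\mathrm{Ho}(\mathcal H)$, obtained from $\mathrm{Mod}(\mathcal H)$ by killing the modules of finite projective dimension.

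Koziol [Koz] determined, under a mild condition on $p$, which simple modules vanish in $\mathrm{Ho}(\mathcal H)$. Dupré [Dup1] then related $\mathrm{Ho}(\mathcal H)$ to parabolic induction and studied when two surviving simple modules become isomorphic. His sequel [Dup2] describes $\mathrm{Ho}(\mathcal H)$ in semisimple rank one. Our purpose is to give simpler proofs of the three main theorems of [Dup1], in their original generality.

### 1.2. Main results

For a collection $\mathcal M$ of proper standard Levi subgroups, let $\mathcal S_{\mathcal M}\subseteq\mathrm{Ho}(\mathcal H)$ be the thick subcategory generated by the modules parabolically induced from members of $\mathcal M$. We use the subscript "all" for the collection of all proper standard Levi subgroups. Let $\Omega$ be the group of length zero elements of the extended affine Weyl group, and let $\Phi$ be the root system.

**Theorem 1** (Dupré).

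(i) *The functors $\mathcal S_{\mathcal M}\hookrightarrow\mathrm{Ho}(\mathcal H)\to\mathrm{Ho}(\mathcal H)/\mathcal S_{\mathcal M}$ extend to a recollement. Denote the left and right adjoints of the quotient functor by $\ell_{\mathcal M}$ and $r_{\mathcal M}$.*

(ii) *Let $k$ be algebraically closed, $\Phi$ irreducible and $p\nmid|\Omega_{\mathrm{tor}}|$. For a module $\mathfrak m$ of finite length, with largest supersingular submodule $\mathfrak m_{\mathrm{ss}}$, the following are equivalent:*

- (a) *$\mathfrak m$ is in the essential image of $\ell_{\mathrm{all}}$;*
- (b) *$\mathfrak m$ is in the essential image of $r_{\mathrm{all}}$;*
- (c) *$\mathfrak m_{\mathrm{ss}}\hookrightarrow\mathfrak m$ is invertible in $\mathrm{Ho}(\mathcal H)$.*

In the remaining statements $k$ is algebraically closed, and $\mathfrak m,\mathfrak m'$ are simple supersingular modules of infinite projective dimension. Each is a direct sum of characters of the affine subalgebra $\mathcal H_{\mathrm{aff}}$. We say that $\mathfrak m$ and $\mathfrak m'$ are *specially related* if some character in $\mathfrak m$ and some character in $\mathfrak m'$ form a special pair (Definition 2.6). These are the pairs $\chi_1^{\mathrm{special}},\chi_2^{\mathrm{special}}$ of [Dup1]. They exist only if one component of $\Phi$ has rank two and all others have rank one.

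**Theorem 2** (Dupré). *In each of the following cases, $\mathfrak m\cong\mathfrak m'$ in $\mathrm{Ho}(\mathcal H)$ if and only if $\mathfrak m\cong\mathfrak m'$ in $\mathrm{Mod}(\mathcal H)$.*

(i) *$G$ is semisimple and simply connected.*

(ii) *$\mathfrak m$ and $\mathfrak m'$ are not specially related, and there are a character $\chi$ in $\mathfrak m$ and a face $F$ of the base chamber such that $\chi|_{\mathcal H_F}$ is not projective and the stabiliser $\Omega_\chi$ of $\chi$ stabilises $F$.*

**Theorem 3** (Dupré). *Let $G$ be a product of general linear groups.*

(i) *If $\Phi$ is not of type $A_2\times A_1^{\,j}$ for any $j\ge0$, then $\mathfrak m\cong\mathfrak m'$ in $\mathrm{Ho}(\mathcal H)$ if and only if $\mathfrak m\cong\mathfrak m'$ in $\mathrm{Mod}(\mathcal H)$.*

(ii) *If $\Phi$ is of such a type, then $\mathfrak m\cong\mathfrak m'$ in $\mathrm{Ho}(\mathcal H)$ if and only if either $\mathfrak m\cong\mathfrak m'$ in $\mathrm{Mod}(\mathcal H)$, or $\mathfrak m$ and $\mathfrak m'$ are specially related and isomorphic as representations of $\widetilde\Omega$.*

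The method also yields a statement not contained in [Dup1].

**Theorem 4.** *The conclusion of Theorem 2 holds whenever $\Phi$ has a component of rank at least four, or two components of rank at least two.*

For Theorem 1(i) we observe that the projections onto the parabolically induced modules commute, so they can be split off one at a time. This replaces the inductive construction of recollements between quotient categories in [Dup1, §3.2]. The principle is familiar from Rouquier's properly intersecting subcategories [Rou, Lemmas 5.8–5.9]. For Theorem 1(ii) we use the central elements that appear in [Abe2] and [Dup1, §3.3], but let them act on $\mathrm{Ho}(\mathcal H)$ directly. The derived adjoints of induction then never have to be evaluated.

The main simplification concerns Theorems 2 and 3. We represent an isomorphism in $\mathrm{Ho}(\mathcal H)$ by two surjections $\mathfrak m\leftarrow X\to\mathfrak m'$ of modules. Certain sets of one or two simple reflections, which we call *defects*, allow eigenvectors to be carried from $\mathfrak m$ to $\mathfrak m'$ through $X$. The resulting maps are ordinary linear maps, and their compatibilities are immediate from the construction (Lemma 4.3). This replaces the computation of homotopy classes of maps between characters, the $\Omega$-action on those classes, and the matrix calculations of [Dup1, §§5.2–5.4].

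Several ideas are taken from earlier work. Restriction to the algebras $\mathcal H_F$ comes from [OS] and [Koz]. Comparing different faces and exploiting $\Omega$-equivariance are Dupré's ideas. Lemma 4.2 is known from [Nor], [Koz, §7] and [Dup1, §5.2], and we include a direct proof. The construction of the exceptional isomorphisms at the end of §4.3 is a condensed form of Dupré's argument. No result proved in [Dup1] is assumed. We do not revisit its further results, such as the model structures of its §4.

### 1.3. Organisation of the paper

Section 2 states the results that we quote. Section 3 proves Theorem 1. Section 4, which is independent of Section 3, proves Theorems 2–4.

### 1.4. Notation and conventions

Modules are right modules. A module is *trivial* if it has finite projective dimension. The external tensor product over $k$ is written $\boxtimes$. For a subcategory $\mathcal S$ of a triangulated category, ${}^\perp\mathcal S$ and $\mathcal S^\perp$ are its left and right Hom-orthogonals.

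## 2. Reminders on Hecke algebras and model structures

### 2.1. Weyl groups and Hecke algebras

References for this subsection are [OS, §4] and [Vig1]. Fix a maximal split torus $T$ and a chamber $C$ of its apartment. Let $W=W_{\mathrm{aff}}\rtimes\Omega$ be the extended affine Weyl group. Let $\widetilde W$ be its standard extension by $T(\mathbb F_q)$; a tilde always denotes a preimage in $\widetilde W$. The algebra $\mathcal H$ has a basis $(T_w)_{w\in\widetilde W}$, through which we view $\widetilde\Omega$ as a subgroup of $\mathcal H^\times$.

The set of simple affine reflections is $S=\bigsqcup_iS_i$, according to the decomposition $\Phi=\bigsqcup_i\Phi_i$ into irreducible components. The affine Dynkin diagram on $S_i$ is connected and has $\operatorname{rk}\Phi_i+1$ nodes. Conjugation by $\Omega$ acts on each $S_i$ by diagram automorphisms. For $K\subseteq S$ and $\omega\in\widetilde\Omega$, put $K^\omega=\omega^{-1}K\omega$.

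For $s\in S$, let $T_s$ be the basis element attached to the standard lift of $s$. The algebra $\mathcal H_{\mathrm{aff}}$ is generated by $T(\mathbb F_q)$ and the $T_s$, and it is normalised by $\widetilde\Omega$.

Call $K\subseteq S$ *spherical* if it contains no $S_i$. The spherical sets are exactly the sets $S_F$ of reflections fixing a face $F\subseteq\overline C$. For $K=S_F$, the algebra $\mathcal H_K=\mathcal H_F$ is generated by $T(\mathbb F_q)$ and the $T_s$ with $s\in K$. We have $\omega^{-1}\mathcal H_K\,\omega=\mathcal H_{K^\omega}$. Adjoining to $\mathcal H_F$ the stabiliser of $F$ in $\widetilde\Omega$ gives the algebra $\mathcal H_F^\dagger$.

**Theorem 2.1** ([OS, Theorems 0.1, 3.12, Lemma 4.20, Propositions 4.21, 5.5]).

(i) *$\mathcal H$ is Gorenstein, and each $\mathcal H_F$ is finite dimensional and self-injective. Moreover $\mathcal H$ is free over $\mathcal H_F$ and over $\mathcal H_F^\dagger$, on both sides.*

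(ii) *Every $\mathcal H$-module $\mathfrak m$ has a resolution with $j$-th term $\bigoplus_F\mathfrak m(\epsilon_F)\otimes_{\mathcal H_F^\dagger}\mathcal H$. Here $F$ runs over the $j$-dimensional faces of $\overline C$ modulo $\Omega$, and $\epsilon_F$ is the orientation character.*

For a character $\xi$ of $T(\mathbb F_q)$, let $e_\xi\in k[T(\mathbb F_q)]$ be its idempotent. Let $S_\xi$ be the set of $s\in S$ such that $\xi$ is trivial on $\alpha_s^\vee(\mathbb F_q^\times)$, where $\alpha_s^\vee$ is the coroot of $s$. The defining relations of $\mathcal H$ give the following.

- If $s\notin S_\xi$, then $e_\xi T_s^2=0$.
- If $K\subseteq S_\xi$ is spherical, then $e_\xi$ is central in $\mathcal H_K$ and $e_\xi\mathcal H_K$ is the $0$-Hecke algebra of $W_K=\langle K\rangle$. That is, it has a basis $(\tau_w)_{w\in W_K}$ with $\tau_1=e_\xi$, $\tau_s=e_\xi T_s$ and

$$\tau_w\tau_s=\begin{cases}\tau_{ws}&\text{if }ws>w,\\-\tau_w&\text{if }ws<w.\end{cases}\tag{2.1}$$

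### 2.2. Parabolic induction

For a standard Levi subgroup $M$, with Hecke algebra $\mathcal H_M$ and simple roots $\Pi_M$, we use Abe's induction functor
$$I_M=I_M^G=\operatorname{Hom}_{\mathcal H_M^-}(\mathcal H,-):\mathrm{Mod}(\mathcal H_M)\to\mathrm{Mod}(\mathcal H).$$
The functor $\mathrm{Ind}_{\mathcal H_M}^{\mathcal H}$ of [Dup1] is $I_{w_0(M)}$ composed with an equivalence, where $M\mapsto w_0(M)$ is the opposition involution [Vig5, 1.6–1.10]. So the two conventions give the same categories $\mathcal S_{\mathcal M}$, up to relabelling $\mathcal M$.

**Theorem 2.2.**

(i) ([Vig5, 1.6–1.10]) *The functors $I_M$ are transitive. Each has an exact left adjoint $L_M=L_M^G$ and a right adjoint $R_M=R_M^G$.*

(ii) ([Abe2, §5]) *There are natural isomorphisms $R_MI_{M'}\cong I^M_{M\cap M'}R^{M'}_{M\cap M'}$. Equivalently, on taking left adjoints, $L_{M'}I_M\cong I^{M'}_{M\cap M'}L^M_{M\cap M'}$.*

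Let $\widetilde\Lambda\subseteq\widetilde W$ be the image of $T$, and let $\nu(\lambda)$ be the translation by which $\lambda\in\widetilde\Lambda$ acts on the apartment. A $\widetilde W$-conjugacy class $\mathcal O\subseteq\widetilde\Lambda$ defines a central element $z_{\mathcal O}=\sum_{\mu\in\mathcal O}E(\mu)$ of $\mathcal H$, where the $E(\mu)$ are the Bernstein elements for the antidominant orientation [Vig3, Theorem 5.1]. A module of finite length is *supersingular* if $z_{\mathcal O}$ acts nilpotently on it for every class $\mathcal O$ of positive length.

**Lemma 2.3** (cf. [Abe2, Lemma 5.17]). *If $M\ne G$, there is a class $\mathcal O$ of positive length such that $z_{\mathcal O}$ acts invertibly on every $I_M(\mathfrak n)$.*

*Proof.* Take $\lambda\in\widetilde\Lambda$ central in $\widetilde W_M$, with $\nu(\lambda)$ strictly positive on the positive roots outside $M$. Its class $\mathcal O$ has positive length. The element $\theta=T_\lambda^M\in\mathcal H_M^-$ is a central unit of $\mathcal H_M$ [Vig5, Theorem 1.4], and its image in $\mathcal H$ is $E(\lambda)$.

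By the product formula [Vig1, Theorem 5.25], $E(\mu)E(\lambda)=0$ unless $\nu(\mu)$ and $\nu(\lambda)$ lie in a common closed Weyl chamber. For $\mu\in\mathcal O$ this forces $\mu=\lambda$. Hence $z_{\mathcal O}E(\lambda)=E(\lambda)^2$. For $\varphi\in I_M(\mathfrak n)$ and $h\in\mathcal H$ we get
$$(\varphi z_{\mathcal O})(h)\,\theta=\varphi\bigl(hz_{\mathcal O}E(\lambda)\bigr)=\varphi(h)\,\theta^2.$$
So $z_{\mathcal O}$ acts as the automorphism $I_M(\theta)$. ∎

### 2.3. Simple modules

In this subsection $k$ is algebraically closed. Koziol's results are written over $\overline{\mathbb F}_p$; as in [Dup1], we use them over $k$.

**Theorem 2.4.**

(i) ([Abe1, Theorem 4.22, Corollary 4.31]) *A simple module that is not supersingular is a composition factor of some $I_M(\mathfrak n)$, with $M\neq G$ and $\mathfrak n$ simple. Moreover it lies in the essential image of $I_{M'}$ for some $M'\supseteq M$ such that $\Pi_{M'}\setminus\Pi_M$ is orthogonal to $\Pi_M$.*

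(ii) ([Koz, Theorem 8.5]) *If $p\nmid|\Omega_{\mathrm{tor}}|$ and $\mathfrak n$ is a simple $\mathcal H_T$-module, then all composition factors of $I_T(\mathfrak n)$ are trivial.*

The characters of $\mathcal H_{\mathrm{aff}}$ correspond to pairs $\chi=(J,\xi)$, where $\xi=\chi|_{T(\mathbb F_q)}$ and $J\subseteq S_\xi$. Here $\chi(T_s)=-1$ for $s\in J$, and $\chi(T_s)=0$ otherwise. The character $\chi$ is *supersingular* if $\emptyset\ne J\cap S_i\ne S_i$ whenever $S_i\subseteq S_\xi$.

For $\omega\in\widetilde\Omega$, the conjugate $\chi^\omega=\chi(\omega\,\cdot\,\omega^{-1})$ equals $(J^\omega,\xi^\omega)$, and $S_{\xi^\omega}=(S_\xi)^\omega$. Let $\widetilde\Omega_\chi$ be the stabiliser of $\chi$, and let $\mathcal H_\chi$ be the algebra generated by $\mathcal H_{\mathrm{aff}}$ and $\widetilde\Omega_\chi$. We write $\mathfrak m_\chi$ for the $\chi$-eigenspace of a module $\mathfrak m$, and say that $\chi$ *is in* $\mathfrak m$ if $\mathfrak m_\chi\neq0$.

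**Theorem 2.5.** *Let $\mathfrak m$ be a simple supersingular module.*

(i) ([Vig3, Theorem 6.18]) *Over $\mathcal H_{\mathrm{aff}}$, the module $\mathfrak m$ is a direct sum of supersingular characters. If $\chi=(J,\xi)$ is one of them, then $\mathfrak m_\chi$ is a finite dimensional irreducible representation of $\widetilde\Omega_\chi$, and*
$$\mathfrak m=\mathfrak m_\chi\otimes_{\mathcal H_\chi}\mathcal H=\bigoplus_{\omega\in\widetilde\Omega_\chi\backslash\widetilde\Omega}\mathfrak m_\chi\,\omega .$$
*Conversely, every module induced in this way is simple and supersingular.*

(ii) ([Koz, Theorem 7.7]) *$\mathfrak m$ is trivial if and only if every $\Phi_i$ has rank one and $S_\xi=S$.*

**Definition 2.6.** Two supersingular characters $(J,\xi)$ and $(J',\xi)$ form a *special pair* if, after renumbering the components, the following hold.

- $\operatorname{rk}\Phi_1=2$, $\operatorname{rk}\Phi_i=1$ for $i\geq2$, and $S_\xi=S$.
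- $J$ and $J'$ differ by a single element $s$, which lies in $S_1$.
- The other two nodes of $S_1$ are adjacent, and exactly one of them lies in $J$.

### 2.4. The homotopy category

Let $R$ be a Gorenstein ring. An $R$-module is trivial if and only if it has finite injective dimension. By [Hov2, Lemma 5.8, Theorems 8.6, 9.3], $\mathrm{Mod}(R)$ has two stable model structures with the same weak equivalences. In the projective structure the fibrations are the surjections. In the injective structure the cofibrations are the injections.

A surjection is a weak equivalence exactly when its kernel is trivial, and an injection exactly when its cokernel is trivial. Every weak equivalence is a composite of two such maps. Short exact sequences give distinguished triangles in the homotopy category $\mathrm{Ho}(R)$, and the derived functors of a Quillen adjunction are triangulated [Hov1, Chapters 6–7].

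The next lemma is a form of Brown's factorisation lemma [Bro].

**Lemma 2.7.** *Two $R$-modules $\mathfrak m,\mathfrak m'$ are isomorphic in $\mathrm{Ho}(R)$ if and only if there are surjections $g:X\to\mathfrak m$ and $g':X\to\mathfrak m'$ whose kernels are trivial.*

*Proof.* Such surjections are invertible in $\mathrm{Ho}(R)$. Conversely, work in the projective structure and take a trivial fibration $g_0:X_0\to\mathfrak m$ with $X_0$ cofibrant. Since $\mathfrak m'$ is fibrant, an isomorphism $X_0\cong\mathfrak m'$ in $\mathrm{Ho}(R)$ is represented by a weak equivalence $g_0':X_0\to\mathfrak m'$. Choose a surjection $\pi:P\to\mathfrak m'$ with $P$ projective. Then $g=(g_0,0)$ and $g'=(g_0',\pi)$ are surjective weak equivalences out of $X=X_0\oplus P$. ∎

## 3. Recollements and modules of finite length

### 3.1. Commuting projections

We use the standard criterion [Kra, Propositions 4.9.1, 4.13.1]. Let $\mathcal S$ be a thick subcategory of a triangulated category $\mathcal T$. Suppose that every object $X$ fits into distinguished triangles
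$$X'\to X\to Y\to\Sigma X',\qquad Y'\to X\to X''\to\Sigma Y'$$
with $Y,Y'\in\mathcal S$, $X'\in{}^\perp\mathcal S$ and $X''\in\mathcal S^\perp$. Then $\mathcal S\to\mathcal T\to\mathcal T/\mathcal S$ extends to a recollement. The left and right adjoints of the quotient functor have essential images ${}^\perp\mathcal S$ and $\mathcal S^\perp$.

**Lemma 3.1.** *Let $i_a:\mathcal T_a\to\mathcal T$, for $1\le a\le n$, be fully faithful triangulated functors with left adjoints $l_a$ and right adjoints $r_a$. Suppose that the functors $E_a=i_al_a$ commute pairwise up to natural isomorphism. Then the thick subcategory $\mathcal S$ generated by the images of the $i_a$ satisfies the criterion above.*

*Proof.* Put $X_0=X$, and complete the units successively to triangles
$$X_a\to X_{a-1}\to E_aX_{a-1}\to\Sigma X_a.$$
Since $i_a$ is fully faithful, $E_aX_a=0$. If $E_bX_{a-1}=0$, then $E_bE_aX_{a-1}\cong E_aE_bX_{a-1}=0$, so $E_bX_a=0$. Thus $X_n$ is killed by every $E_b$, hence by every $l_b$. This means that $X_n\in{}^\perp\mathcal S$. The cone of $X_n\to X$ lies in $\mathcal S$ by the octahedral axiom, which gives the first triangle.

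The functors $i_ar_a$ are right adjoint to the $E_a$, so they also commute. The same argument in the opposite category gives the second triangle. ∎

*Proof of Theorem 1(i).* Taking $M'=M$ in Theorem 2.2(ii) gives a natural isomorphism $L_MI_M\cong\mathrm{id}$. This implies that the counit is invertible, by the following argument from [Joh, A1.1.1]. Transport the comonad structure of $L_MI_M$ to the identity functor. Its counit $\varepsilon$ and comultiplication $\delta$ satisfy $\varepsilon\delta=1$. Endomorphisms of the identity functor commute, so $\delta\varepsilon=1$ as well.

The adjoint functors $L_M$ and $I_M$ are exact, so $L_M$ preserves projectives and $I_M$ preserves injectives. Hence both preserve trivial modules and weak equivalences, and both are left Quillen for the injective model structures. They therefore descend to adjoint triangulated functors of the homotopy categories. The counit remains invertible, so $I_M$ is fully faithful there. It has as right adjoint the derived functor of $R_M$.

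Finally, Theorem 2.2 gives
$$(I_{M'}L_{M'})(I_ML_M)\cong I_{M'}I^{M'}_{M\cap M'}L^M_{M\cap M'}L_M\cong I_{M\cap M'}L_{M\cap M'}.$$
The right side is symmetric in $M$ and $M'$, so Lemma 3.1 applies. ∎

### 3.2. Modules of finite length

*Proof of Theorem 1(ii).* Write $\mathcal S=\mathcal S_{\mathrm{all}}$. Conditions (a) and (b) say that $\mathfrak m\in{}^\perp\mathcal S$ and $\mathfrak m\in\mathcal S^\perp$, respectively.

By Fitting's lemma, each $z_{\mathcal O}$ is nilpotent or invertible on each indecomposable summand of $\mathfrak m$. Hence $\mathfrak m=\mathfrak m_{\mathrm{ss}}\oplus\mathfrak m_1$, where $\mathfrak m_1$ has no supersingular composition factor.

First, $\mathfrak m_{\mathrm{ss}}\in{}^\perp\mathcal S\cap\mathcal S^\perp$. Indeed, a central element of $\mathcal H$ defines an endomorphism of the identity functor of $\mathrm{Ho}(\mathcal H)$. For $M\neq G$, the element of Lemma 2.3 is nilpotent on $\mathfrak m_{\mathrm{ss}}$ and invertible on $I_M(\mathfrak n)$. So there are no nonzero morphisms between these two objects in either direction. The objects $I_M(\mathfrak n)$ generate $\mathcal S$ and are stable under shifts, which proves the assertion.

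Second, $\mathfrak m_1\in\mathcal S$. It suffices to treat a composition factor, for which we take $M\subseteq M'$ as in Theorem 2.4(i). If $M'\ne G$, the factor is properly induced. If $M'=G$, the irreducibility of $\Phi$ forces $M=T$, and the factor is trivial by Theorem 2.4(ii).

Consequently each of (a) and (b) is equivalent to the vanishing of $\mathfrak m_1$ in $\mathrm{Ho}(\mathcal H)$, which is (c). ∎

## 4. Isomorphisms between simple supersingular modules

From now on $k$ is algebraically closed.

### 4.1. Defects

Let $\chi=(J,\xi)$ be a supersingular character.

**Definition 4.1.** A *defect* of $\chi$ is a subset of $S$ of one of two kinds:

- a singleton $\{s\}$ with $s\notin S_\xi$;
- a pair $\{s,t\}\subseteq S_\xi$ of adjacent nodes, in a component of rank at least two, with $s\in J$ and $t\notin J$.

Two defects are *linked* if their union is spherical. They are *connected* if they are joined by a chain of linked defects.

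A defect is a proper subset of a single $S_i$, so it is spherical. Defects in different components are always linked. The group $\widetilde\Omega_\chi$ permutes the defects. Since $\chi$ is supersingular and each $S_i$ is connected,

$$S_i\text{ contains a defect, unless }\operatorname{rk}\Phi_i=1\text{ and }S_i\subseteq S_\xi.\tag{4.1}$$

By Theorem 2.5(ii), every character in a simple supersingular module of infinite projective dimension therefore has a defect.

**Lemma 4.2.**

(i) *If $D$ is a defect, then $\chi|_{\mathcal H_D}$ is not projective.*

(ii) *If a spherical set $K$ contains no defect, then $\chi|_{\mathcal H_K}$ is projective.*

*Proof.* The module $\chi|_{\mathcal H_K}$ is projective exactly when $\chi:\mathcal H_K\to k$ splits. This means that some $h\in\mathcal H_K$ satisfies $\chi(h)\ne0$ and $ha=\chi(a)h$ for all $a\in\mathcal H_K$. Replacing $h$ by $e_\xi h$, we may assume $h\in e_\xi\mathcal H_K$.

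(i) Suppose that such an $h$ exists for $K=D$. If $D=\{s\}$, write $h=c\,e_\xi+c'e_\xi T_s$. Then $0=hT_s=c\,e_\xi T_s$, so $\chi(h)=c=0$, a contradiction.

If $D=\{s,t\}$, write $h=\sum c_w\tau_w$. From $h=-h\tau_s$ and (2.1) we see that $c_w=0$ unless $ws<w$. In particular $c_1=0$. Also $c_{st}=0$, because $s$ and $t$ do not commute. The coefficient of $\tau_{st}$ in $h\tau_t=0$ is $c_s-c_{st}$, so $c_s=0$. Thus $\chi(h)=c_1-c_s=0$, again a contradiction.

(ii) Here $K\subseteq S_\xi$, and the elements of $K\cap J$ commute with those of $K\setminus J$. Let $w_1$ be the longest element of $W_{K\cap J}$, and put
$$h=\tau_{w_1}\sum_{w\in W_{K\setminus J}}\tau_w .$$
By (2.1), $h\tau_s=-h$ for $s\in K\cap J$ and $h\tau_t=0$ for $t\in K\setminus J$. Moreover $\chi(h)=\pm1$. ∎

### 4.2. Transport of eigenvectors

In this subsection $\mathfrak m$ and $\mathfrak m'$ are simple supersingular modules that are isomorphic in $\mathrm{Ho}(\mathcal H)$. We fix a character $\chi=(J,\xi)$ in $\mathfrak m$, and surjections $g:X\to\mathfrak m$ and $g':X\to\mathfrak m'$ as in Lemma 2.7.

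**Lemma 4.3.** *There are injective linear maps $f_D:\mathfrak m_\chi\to\mathfrak m'$, indexed by the defects $D$ of $\chi$, with the following properties.*

(a) *$f_D$ is $\mathcal H_K$-linear for every spherical $K\supseteq D$.*

(b) *$f_D=f_{D'}$ if $D$ and $D'$ are connected.*

(c) *$f_{D^\omega}(v\omega)=f_D(v)\,\omega$ for all $v\in\mathfrak m_\chi$ and $\omega\in\widetilde\Omega_\chi$.*

*Proof.* Let $K$ be spherical. By Theorem 2.1(i), $\ker g$ and $\ker g'$ have finite projective dimension over the self-injective algebra $\mathcal H_K$. They are therefore projective and injective over it, and so $g$ has an $\mathcal H_K$-linear section.

Call $x\in X$ a *$K$-eigenvector* if $xa=\chi(a)x$ for all $a\in\mathcal H_K$. Using the section, we see that every $v\in\mathfrak m_\chi$ lifts along $g$ to a $K$-eigenvector.

Let $D$ be a defect and $x$ a $D$-eigenvector. We claim that
$$g(x)=0\iff g'(x)=0.\tag{4.2}$$
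Suppose that $g(x)=0$ and $g'(x)\ne0$. Since $\mathfrak m'$ is semisimple over $\mathcal H_D$, the line $k\,g'(x)$ is a direct summand of $\mathfrak m'$. Composing $g'$ with a projection onto this line shows that $kx$ is a direct summand of the projective $\mathcal H_D$-module $\ker g$. This contradicts Lemma 4.2(i). The other implication is symmetric.

Now define $f_D(v)=g'(x)$, where $x$ is any $D$-eigenvector with $g(x)=v$. By (4.2), this map is well defined and injective. For (a), choose $x$ to be a $K$-eigenvector. For (b), we may assume that $D$ and $D'$ are linked, and choose $x$ to be a $(D\cup D')$-eigenvector. For (c), note that $x\omega$ is a $D^\omega$-eigenvector lifting $v\omega$. ∎

We next determine when $f_D$ can fail to be $\mathcal H_{\mathrm{aff}}$-linear. Recall that $\mathfrak m'$ is the direct sum of its eigenspaces $\mathfrak m'_{\chi'}$.

**Lemma 4.4.** *Suppose that $f_D$ has a nonzero component in $\mathfrak m'_{\chi'}$ for some $\chi'\neq\chi$. Then $\chi$ and $\chi'$ form a special pair. In the notation of Definition 2.6, $D=S_1\setminus\{s\}$.*

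*Proof.* The characters $\chi$ and $\chi'$ agree on every $\mathcal H_K$ over which $f_D$ is linear. In particular they agree on $T(\mathbb F_q)$. So $\chi(T_s)\ne\chi'(T_s)$ for some $s$, which must lie in $S_\xi$. By Lemma 4.3(a), $D\cup\{s\}$ is not spherical. It is therefore a whole component, say $S_1$. This also shows that $s$ is the only node at which $\chi$ and $\chi'$ differ.

The two nodes of a rank one component have opposite coroots, so both or neither lie in $S_\xi$. Hence $D$ is not a singleton. It is thus a defect of the second kind, $\Phi_1$ has rank two, and $S_1\subseteq S_\xi$.

If another component contained a defect $D'$, then $f_D=f_{D'}$ would be linear over $\mathcal H_{D'\cup\{s\}}$, which is impossible. By (4.1), all other components have rank one and lie in $S_\xi$. So the pair is special. ∎

**Proposition 4.5.** *Suppose that some defect $D$ of $\chi$ is connected to $D^\omega$ for every $\omega\in\widetilde\Omega_\chi$. Then $f_D$ is $\widetilde\Omega_\chi$-equivariant. Moreover, $\mathfrak m$ and $\mathfrak m'$ are either specially related or isomorphic in $\mathrm{Mod}(\mathcal H)$.*

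*Proof.* Equivariance follows from Lemma 4.3(b) and (c). If the modules are not specially related, then $f_D$ takes values in $\mathfrak m'_\chi$ by Lemma 4.4. It is then a nonzero $\mathcal H_\chi$-linear map. So it extends to a nonzero homomorphism $\mathfrak m=\mathfrak m_\chi\otimes_{\mathcal H_\chi}\mathcal H\to\mathfrak m'$ of simple modules. ∎

*Proof of Theorem 2.* Assume that $\mathfrak m\cong\mathfrak m'$ in $\mathrm{Ho}(\mathcal H)$; the converse is obvious.

(i) Here $\mathcal H=\mathcal H_{\mathrm{aff}}$, so $\mathfrak m=\chi$ and $\mathfrak m'=\chi'$ are characters, and both have defects. Suppose that $\chi\ne\chi'$. Apply Lemma 4.4 to both orderings of the two modules. It shows that the pair is special, and that no defect of either character contains the node $s$ at which they differ. But if $t$ is adjacent to $s$, then $\{s,t\}$ is a defect of one of them. This is a contradiction.

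(ii) By Lemma 4.2(ii), $S_F$ contains a defect $D$. For $\omega\in\widetilde\Omega_\chi$ we have $D\cup D^\omega\subseteq S_F$, so $D$ and $D^\omega$ are linked. Apply Proposition 4.5. ∎

*Proof of Theorem 4.* There are no special pairs for such $\Phi$, so it suffices to check the hypothesis of Proposition 4.5. If $\operatorname{rk}\Phi_i\ge4$, take a defect $D\subseteq S_i$. Then $|D\cup D^\omega|\le4<|S_i|$, so $D$ and $D^\omega$ are linked. If two components have rank at least two, take defects $D$ and $D'$ in them. Then $D'$ is linked to both $D$ and $D^\omega$. ∎

### 4.3. Products of general linear groups

Let $G=\mathrm{GL}_{n_1}\times\dots\times\mathrm{GL}_{n_r}\times\mathrm{GL}_1^{\,l}$ with all $n_i\ge2$. We identify $S_i$ with the cycle $\mathbb Z/n_i$. An element of $\widetilde\Omega$ acts on $S_i$ by a rotation, and permutes the diagonal entries of the $i$-th factor of $T(\mathbb F_q)$ by the corresponding cyclic permutation.

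Let $Z\subseteq\widetilde\Omega$ be generated by the scalar matrices given by a fixed uniformiser, one in each factor. This is a free abelian group, central in $\mathcal H$. The kernel of the action of $\widetilde\Omega$ on $S$ is $T(\mathbb F_q)\times Z$.

**Lemma 4.6.** *Let $\chi=(J,\xi)$ be supersingular and let $\omega\in\widetilde\Omega_\chi$.*

(i) *$\langle\omega\rangle$ is not transitive on any $S_i$.*

(ii) *Every defect $D$ of $\chi$ is connected to $D^\omega$.*

*Proof.* (i) Otherwise $\xi$ is invariant under an $n_i$-cycle of the diagonal entries of the $i$-th factor, so $S_i\subseteq S_\xi$. Also $J\cap S_i$ is $\omega$-stable, hence empty or equal to $S_i$. This contradicts supersingularity.

(ii) Let $D\subseteq S_i$. The defects $D$ and $D^\omega$ are linked unless $D\cup D^\omega=S_i$. In that case $n_i\le4$, and $\omega$ rotates $S_i$ nontrivially. By (i), $n_i=4$ and $\omega$ is the half turn. So we may take $D=\{0,1\}$ and $D^\omega=\{2,3\}$. Since $J$ is $\omega$-stable, $\{1,2\}$ is also a defect, and it is linked to both. ∎

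*Proof of Theorem 3.* By Lemma 4.6(ii) and Proposition 4.5, modules that are isomorphic in $\mathrm{Ho}(\mathcal H)$ are either isomorphic in $\mathrm{Mod}(\mathcal H)$ or specially related. The second case requires $\Phi$ to be of type $A_2\times A_1^{\,j}$. This proves (i).

For (ii), it remains to consider modules $\mathfrak m$ and $\mathfrak m'$ containing a special pair $\chi=(J,\xi)$, $\chi'=(J',\xi)$. All $n_i$ are now prime, so Lemma 4.6(i) gives
$$\widetilde\Omega_\chi=\widetilde\Omega_{\chi'}=T(\mathbb F_q)\times Z.$$
Thus $\mathfrak m_\chi$ and $\mathfrak m'_{\chi'}$ are characters $\xi\otimes\zeta$ and $\xi\otimes\zeta'$ of this abelian group, and $Z$ acts on $\mathfrak m$ and $\mathfrak m'$ by $\zeta$ and $\zeta'$. As representations of $\widetilde\Omega$, the two modules are induced from these characters. So they are isomorphic as such if and only if $\zeta=\zeta'$. We must show that the same condition characterises isomorphism in $\mathrm{Ho}(\mathcal H)$.

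If $\mathfrak m\cong\mathfrak m'$ in $\mathrm{Ho}(\mathcal H)$, then the injection $f_D$ is $Z$-equivariant by Proposition 4.5. Hence $\zeta=\zeta'$.

Conversely, let $\zeta=\zeta'$; here we follow [Dup1, §§5.2, 5.4]. Write $G=\mathrm{GL}_3\times G_2$ and $\mathcal H=\mathcal H_1\otimes_k\mathcal H_2$. The inducing characters of $\mathfrak m$ and $\mathfrak m'$ agree on the second factor. So $\mathfrak m=\mathfrak m_1\boxtimes\mathfrak n$ and $\mathfrak m'=\mathfrak m_1'\boxtimes\mathfrak n$ with the same simple supersingular $\mathcal H_2$-module $\mathfrak n$, which is trivial by Theorem 2.5(ii). The exact functor $-\boxtimes\mathfrak n$ preserves trivial modules, as one sees by tensoring projective resolutions. By Lemma 2.7 we may therefore assume that $G=\mathrm{GL}_3$.

Now $\widetilde\Omega$ permutes the vertices of the triangle $\overline C$ transitively, and likewise its edges, with stabilisers $T(\mathbb F_q)\times Z$. All orientation characters are trivial. Fix $K=\{s,t\}\subseteq S$, and write $\mathcal H_K[Z]=\mathcal H_K\otimes_kk[Z]$. Theorem 2.1(ii) becomes
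$$0\to\mathfrak m\otimes_{k[\widetilde\Omega]}\mathcal H\to\mathfrak m\otimes_{\mathcal H_{\{s\}}[Z]}\mathcal H\to\mathfrak m\otimes_{\mathcal H_K[Z]}\mathcal H\to\mathfrak m\to0 .$$
The first term is trivial, since $k[\widetilde\Omega]$ is a skew Laurent ring over a semisimple algebra and so has finite global dimension.

Next, $\zeta$ is a trivial $k[Z]$-module. So for any spherical $K'\neq\emptyset$ and any projective $\mathcal H_{K'}$-module $P$, the module $(P\boxtimes\zeta)\otimes_{\mathcal H_{K'}[Z]}\mathcal H$ is trivial. Since $S_\xi=S$, Lemma 4.2(ii) shows that this applies to the second term. Hence, in $\mathrm{Ho}(\mathcal H)$,
$$\mathfrak m\cong(\mathfrak m|_{\mathcal H_K}\boxtimes\zeta)\otimes_{\mathcal H_K[Z]}\mathcal H,$$
and projective summands of $\mathfrak m|_{\mathcal H_K}$ may be discarded. The same holds for $\mathfrak m'$.

The character $\xi$ is $\widetilde\Omega$-invariant because $S_\xi=S$. So, over $\mathcal H_{\mathrm{aff}}$, one of the two modules is the sum of the three characters $(J'',\xi)$ with $|J''|=2$. The other is the sum of the three with $|J''|=1$. In both cases $J''\cap K$ takes each of the values $\{s\}$ and $\{t\}$ exactly once. Its remaining value is $K$ or $\emptyset$, which gives a projective $\mathcal H_K$-module by Lemma 4.2(ii). Thus $\mathfrak m|_{\mathcal H_K}$ and $\mathfrak m'|_{\mathcal H_K}$ agree up to projective summands, and $\mathfrak m\cong\mathfrak m'$ in $\mathrm{Ho}(\mathcal H)$. ∎
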